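\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\newcommand{\head}[1]{\par\bigskip{\bf #1}\,\,}
\newcommand{\st}[1]{\par\medskip{\bf #1}\,\,}

\begin{document}
\begin{center}
{\LARGE\bf The optimal Jarn\'{\i}k inequality for systems\\[2mm]
of linear forms is not algebraic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip+0.7cm
\centerline{\bf Abstract}

For one linear form, and for simultaneous approximation, the best inequality between the uniform and the individual Diophantine exponent is given by a polynomial. We prove that no such description exists for $n\ge3$ linear forms in $m\ge6$ variables. The optimal bound has a logarithmic singularity, which we compute, at every half-integer between $m/3$ and $m/2$. So the set of all pairs of exponents is not semialgebraic. The same conclusion holds for totally irrational matrices, and for matrices with algebraically independent entries, provided that $n=3$ or $m\ne7,9,11$.
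\vskip+0.7cm

\head{1. V.Jarn\'{\i}k's problem.}
Let $\Theta$ be a real matrix with $n$ rows and $m$ columns. Write $|\cdot|$ for the sup-norm and $\|\cdot\|$ for the distance to the nearest integer point, and put
$$
\psi_\Theta(t)=\min_{{\bf x}\in\mathbb Z^m,\ 0<|{\bf x}|\le t}\|\Theta{\bf x}\|.
$$
The {\it uniform} and the {\it individual} exponents of $\Theta$ are
$$
\alpha(\Theta)=\liminf_{t\to\infty}\frac{-\log\psi_\Theta(t)}{\log t},\qquad
\beta(\Theta)=\limsup_{t\to\infty}\frac{-\log\psi_\Theta(t)}{\log t}.
$$
The matrix is {\it totally irrational} if neither $\psi_\Theta$ nor $\psi_{\Theta^\top}$ ever vanishes. The {\it spectrum} of a class $\cal C$ of matrices is the set of finite pairs $(\alpha(\Theta),\beta(\Theta))$ with $\Theta\in\cal C$. The problem, which goes back to V.Jarn\'{\i}k \cite{J}, is to find the best inequality between the two exponents, that is, the function
$$
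G_{\cal C}(\beta)=\inf\{\beta/\alpha(\Theta):\ \Theta\in{\cal C},\ \beta(\Theta)=\beta\}.
$$

M.Laurent \cite{L} showed that Jarn\'{\i}k's own bounds are sharp for $m+n=3$. N.Moshchevitin \cite{M1} improved them for $m+n=4$. For $\min(m,n)=1$ the answer was conjectured by W.M.Schmidt and L.Summerer \cite{SS} and proved by A.Marnat and N.Moshchevitin \cite{MM}. Its sharpness rests on a theorem of D.Roy \cite{R1}.

\st{Theorem 1 (\cite{MM}).}{\it Let $m+n\ge3$ and let $\Theta$ be totally irrational with finite exponents $\alpha,\beta$. Put $g=\beta/\alpha$.

{\rm (i)} If $n=1$, then $\alpha\le1+g+\dots+g^{m-1}$.

{\rm (ii)} If $m=1$, then $1/\alpha\ge1+g^{-1}+\dots+g^{1-n}$.

\noindent Both inequalities are best possible.}
\medskip

For $\min(m,n)>1$ there are the bounds of \cite{J} and, when $m=2$, of \cite{M2}. The optimal bound has remained unknown; see \cite[Section 4.3.4]{G} and \cite{S}. All these bounds are algebraic. Moreover, for two real numbers D.Roy \cite{R2} proved that every spectrum in a large family is semialgebraic. So it is natural to look for a polynomial which extends Theorem 1 to all $m,n$. We show that there is none.

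\head{2. Results.}
Let $m\ge6$ and $n\ge3$. Take an integer $p$ such that
$$
\frac m3<\beta_0<\frac m2,\qquad\text{where }\ \beta_0=p-\frac12 .
$$
Equivalently, $m=2p-1+l$ with $1\le l\le p-1$. We have $p\ge3$, and $p=\lfloor m/2\rfloor$ is always allowed. Define $\zeta\in(0,1)$ by
\begin{equation}\label{zeta}
\sum_{j=1}^{p-1}2(p-j)\zeta^j=1.
\end{equation}

\st{Theorem 2.}{\it Let $\cal C$ be the class of all matrices with $n$ rows and $m$ columns. Let $\Lambda>1$ be the root of $\Lambda+\Lambda^2+\dots+\Lambda^l=\beta_0$. Then, as $\eps\to0+$,
\begin{equation}\label{main}
G_{\cal C}\Bigl(\beta_0-\frac\eps2\Bigr)=1+\frac{\Lambda-1}{p^4}\,\eps-
\frac{2\Lambda(\Lambda-1)}{p^6\log(1/\zeta)}\,\eps^2\log\frac1\eps+O(\eps^2).
\end{equation}}

The logarithm is not caused by degenerate matrices.

\st{Theorem 3.}{\it Let $\cal C$ be any class of totally irrational matrices which contains all matrices with algebraically independent entries. Then {\rm(\ref{main})} holds in the following cases:

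{\rm (i)} $n=3$, with $\Lambda$ as in Theorem 2;

{\rm (ii)} $m=2p$, with $\Lambda$ the positive root of $\Lambda=\beta_0(1+\Lambda^{-1}+\dots+\Lambda^{3-n})$;

{\rm (iii)} $m=2p+1\ge13$ and $n\ge4$, with $\Lambda=\sqrt{\beta_0}$.}
\medskip

For example, for three forms in six variables both theorems give
$$
G_{\cal C}\Bigl(\frac{5-\eps}2\Bigr)=1+\frac\eps{54}-\frac{5\,\eps^2\log(1/\eps)}{486\log(2+\sqrt6)}+O(\eps^2).
$$

\st{Corollary.}{\it In all cases of Theorems 2 and 3, the function $G_{\cal C}$ satisfies no non-trivial polynomial equation $F(\beta,G_{\cal C}(\beta))=0$ on any interval $(\beta_0-\eps,\beta_0)$. The spectrum of $\cal C$ is not semialgebraic.}
\medskip

Indeed, the solutions of such an equation near $\beta_0$ form finitely many Puiseux series. No Puiseux series satisfies (\ref{main}) along a sequence $\eps\to0$. If the spectrum were semialgebraic, then $G_{\cal C}$ would be semialgebraic by the Tarski--Seidenberg theorem, and so would satisfy such an equation.

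We do not determine $G_{\cal C}$ away from the points $\beta_0$. We make no claim for $m\le5$ or $n\le2$, nor for totally irrational matrices with $m\in\{7,9,11\}$ and $n\ge4$.

The idea of the proof is as follows. When both exponents are slightly below $\beta_0$, the first $2p+1$ successive minima stay close together. They can remain separated from the next minimum only for a limited time. This time can be extended by perturbing a periodic pattern in a way that decays like $\zeta^i$. The perturbation is useful for about $\log\eps/\log\zeta$ periods, and this produces the logarithm.

\head{3. Successive minima.}
Put $d=m+n$. Let $A_{q,\Theta}$ be the map $({\bf x},{\bf y})\mapsto({\bf x},e^q(\Theta{\bf x}+{\bf y}))$ of $\mathbb R^m\times\mathbb R^n$. Let $L_1(q)\le\dots\le L_d(q)$ be the logarithms of the successive minima of $A_{q,\Theta}\mathbb Z^d$. The definitions give
\begin{equation}\label{exp}
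\liminf_{q\to\infty}\frac{L_1(q)}q=\frac1{1+\beta(\Theta)},\qquad
\limsup_{q\to\infty}\frac{L_1(q)}q=\frac1{1+\alpha(\Theta)}.
\end{equation}
By Mahler's duality, $q-L_d(q)\to\infty$ if $\psi_{\Theta^\top}$ never vanishes.

A {\it system} of size $c$ and weight $k$ on an interval is a family of continuous piecewise linear functions $P_1\le\dots\le P_c$ of $q$ such that, with $S_j=P_1+\dots+P_j$,

$\bullet$ the slopes of the $P_j$ lie in $[0,1]$, and $S_c$ has constant integer slope $k$;

$\bullet$ $S_j$ is convex with integer slopes on each interval where $P_j<P_{j+1}$.

\noindent Up to an affine change of variables, these are the templates of T.Das, L.Fishman, D.Simmons and M.Urba\'nski. We use their result \cite[Theorem 4.2]{D} in the following form.

\st{Theorem 4 (\cite{D}).}{\it For every $\Theta$ there is a system of size $d$ and weight $n$ on a half-line $q\ge q_0$ such that all $L_j-P_j$ are bounded. Conversely, for every such system there is a matrix $\Theta$ with this property.}
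\medskip

After adding a constant to the $P_j$ we may assume $S_d=nq$. Put $Y_j=q-P_j$. Both $P_j$ and $Y_j$ are non-decreasing. A component {\it rests} if its slope is $0$ and {\it moves} if its slope is $1$. Systems are preserved by dilations of the $(q,P)$-plane and by the following operations.

{\it Gluing.} Two systems of the same weight on adjacent intervals form a system if they agree at the common end, and the slope of $S_j$ does not decrease there whenever $P_j<P_{j+1}$.

{\it Union.} The components of two systems, rearranged in increasing order, form a system. Indeed, where $P_j<P_{j+1}$, the new $S_j$ is locally the sum of a partial sum of each system, and both are convex with integer slopes.

{\it Truncation.} To lower $S_c$ by a positive constant, replace $P_j$ by $\min(P_j,H)$, where $H(q)$ is chosen to give the required sum. The slope of $H$ is the mean of the slopes of the truncated components. Where the new components satisfy $P_j<P_{j+1}$, the old ones do too, and $S_j$ is unchanged. So we obtain a system.

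A system is {\it simple} if all its slopes are $0$ or $1$. Every system is at bounded distance from a simple one with the same $S_c$. To see this, consider an interval of linearity and a maximal group of $c'$ coinciding components. Their total slope $k'$ is an integer. Cut the interval into short equal steps, whose number is a multiple of $c'$, and at each step let the $k'$ lowest members of the group move. Then take the union over the groups and glue.

In a simple system let $k_j$ be the right derivative of $S_j$. Then $k_{j+1}-k_j\in\{0,1\}$, and
\begin{equation}\label{drop}
P_j=P_{j+1}\quad\text{at every moment when $k_j$ decreases.}
\end{equation}

\head{4. Two lemmas.}
Here we adapt Theorem 1 to a part of a system. A proof of Theorem 1 itself by means of systems is due to M.Rivard-Cooke \cite{RC}.

Consider a simple system on a half-line $q\ge q_0$ or $q\le-q_0$. Fix integers $c\ge0$ and $k$, and put $C_j=S_{c+j}-kq$. We say that level $j\ge1$ is {\it high} if $k_{c+j}>k$, and {\it low} otherwise. If a level is low, so are all smaller levels. Suppose that for some $a,b>0$
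\begin{equation}\label{hyp}
P_{c+1}\le C_1,\qquad aC_1\le q-C_1\le bC_1 .
\end{equation}
Put
$$
\lambda=b/a,\qquad \omega_0=a,\qquad\omega_j=(\omega_{j-1}-1)/\lambda,\qquad
V_h(\omega)=1+\lambda+\dots+\lambda^{h-1}+\omega\lambda^h .
$$
Then $V_h(\omega_h)=a$ and $V_h(\omega_{h-1})=1+b$. We assume $\omega_1<\omega_0$, which is automatic for $\lambda\ge1$. Then the sequence $\omega_j$ decreases.

\st{Lemma 1.}{\it Suppose that $\omega_{h-1}\ge0$ and that each of the levels $1,\dots,h$ changes its state infinitely often. Then the following holds for large $|q|$.

{\rm (a)} If level $h$ is high, then $\omega_{h-1}P_{c+h+1}\le q-C_h$.

{\rm (b)} If level $h$ is low, then $Y_{c+h+1}\ge aC_1$.

{\rm (c)} If level $h$ is low, then $C_h+\omega P_{c+h+1}\le V_h(\omega)C_1$ for $0\le\omega\le\omega_{h-1}$.}

\st{Proof.} We use induction on $h$.

(a) While level $h$ is high, the left side does not decrease and the right side does not increase. So it is enough to consider the moment when the level becomes low. There $P_{c+h+1}=P_{c+h}$. For $h=1$ apply (\ref{hyp}). For $h>1$ level $h-1$ is low, and (b), (c) give
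$$
q-C_h=Y_{c+h}-C_{h-1}\ge aC_1-C_{h-1}\ge\omega_{h-1}P_{c+h}.
$$

(b) When level $h$ last became low, we had $Y_{c+h+1}=Y_{c+h}\ge aC_1$, by induction or by (\ref{hyp}). Since then $C_1$ has not increased.

(c) By linearity it is enough to treat the two extreme values of $\omega$. The case $\omega=0$ is trivial for $h=1$. For $h>1$ it is (c) for $h-1$ with $\omega=1\le\omega_{h-2}$. Let $\omega=\omega_{h-1}$, and let $q'$ be the next moment when level $h$ is high. The function $C_h-C_1+\omega P_{c+h+1}$ does not decrease. By (a), its value at $q'$ is at most $q'-C_1(q')\le bC_1(q')\le bC_1(q)$. $\Box$

\st{Lemma 2.}{\it On a half-line $q\ge q_0$, if $\omega_{h-1}>0$, then each of the levels $1,\dots,h$ changes its state infinitely often.}

\st{Proof.} By (\ref{hyp}), both $C_1$ and $q-C_1$ tend to infinity. So level $1$ changes its state infinitely often, and every level is high at arbitrarily large moments. Suppose the claim holds for levels $1,\dots,j$, where $j<h$. When level $j$ is low, Lemma 1 gives $q-C_{j+1}\ge\omega_jP_{c+j+1}$. So $q-C_{j+1}$ is unbounded above, and level $j+1$ cannot remain high. $\Box$

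\head{5. The lowest $2p+1$ components.}
From now on $\eps>0$ is small, and constants depend only on $m,n$. Take $\gamma$ with $|\gamma-(\Lambda-1)\eps/p^4|\le\eps^{3/2}$ and put
$$
\beta=\beta_0-\frac\eps2,\quad g=1+\gamma,\quad\alpha=\frac\beta g,\quad J=2p+1,\quad
\sigma=\frac{1-\eps}2,\quad\delta=\frac{1+\eps}2,
$$
$$
M=\frac{\log\eps}{\log\zeta},\qquad R=\Bigl(1+\frac{p^4\gamma}\eps\Bigr)(1+2p^2\gamma M)=\Lambda+o(1),
$$
\begin{equation}\label{rho}
\rho=\frac{\sigma g^{p-1}}{\alpha-1-g-\dots-g^{p-2}}=1+p^2\gamma+O(\eps^2).
\end{equation}
We use the time $t=q/(1+\beta)$ and write the components as functions of $t$. A system is {\it admissible} if
$$
t\le P_1\le q/(1+\alpha).
$$
We call $P_j-t$ the {\it height} of a component and put $E_j=S_j-jt$. If $S_j$ has slope $k$ in $q$, then
\begin{equation}\label{slope}
dE_j/dt=k(1+\beta)-j,\qquad\text{where }\ 1+\beta=p+\sigma .
\end{equation}

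For a fixed $C$, the equation $R=\Lambda\pm C\eps$ has a solution $\gamma$ in our range, and $1+\gamma$ has the expansion on the right of (\ref{main}). So Theorems 2 and 3 follow from two statements.

\medskip
{\bf (A)} {\it Suppose there is an admissible simple system of size $d$ on a half-line $q\ge q_0$ with $S_d=nq$. In cases {\rm(ii)}, {\rm(iii)} suppose also that $Y_d\to\infty$. Then $R\ge\Lambda-O(\eps)$.}

{\bf (B)} {\it If $R=\Lambda+C\eps$ with a large constant $C$, then some $\Theta\in\cal C$ has $\beta(\Theta)=\beta$ and $\alpha(\Theta)\ge\alpha$.}
\medskip

Indeed, by (\ref{exp}) and Section 3, a matrix in $\cal C$ with $\alpha<\alpha(\Theta)\le\beta(\Theta)<\beta$ gives a system as in (A). Letting $\beta$ decrease to $\beta(\Theta)$, we get the lower bound in (\ref{main}). Statement (B) gives the upper bound.

In this section and the next we fix a system as in (A) and take $t$ large. Apply Lemmas 1 and 2 with $c=k=0$, $a=\alpha$, $b=\beta$, $h=p$. Here $\omega_{p-1}=\sigma/\rho$. With $z=t-E_p/\sigma$ we obtain
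\begin{equation}\label{base}
P_{p+1}\le\rho z\ \text{ if }k_p\ge1,\qquad P_{p+1}-t\le\beta\gamma t\ \text{ if }k_p=0,
\end{equation}
and both alternatives occur at arbitrarily large times. In particular $P_{p+1}-t=O(\eps t)$.

Suppose $P_j-t=O(\eps t)$ for some $j$ with $p+1\le j\le2p$. By (\ref{slope}), $E_j$ has slope at least $1-\eps$ when $k_j\ge2$, and at most $-\delta$ when $k_j\le1$. Hence
\begin{equation}\label{fast}
\text{each of the states $k_j\ge2$ and $k_j\le1$ lasts for a time $O(\eps t)$.}
\end{equation}
By (\ref{drop}) we get $P_{j+1}-t=O(\eps t)$. By induction, (\ref{fast}) holds for $p+1\le j\le2p$, and $E_J=O(\eps t)$.

The next lemma is the main step.

\st{Lemma 3.}{\it If $P_J<P_{J+1}$ on $(t_0,t_1)$, then $t_1/t_0\le R+O(\eps)$.}

\st{Proof.} On this interval $k_J$ does not decrease. By (\ref{slope}) the parts with $k_J\ne2$ have length $O(\eps t)$. So we may assume $k_J=2$ throughout, and then $dE_J/dt=-\eps$. Dilate so that $\gamma t_0=1$. We may assume $t_1>t_0+M^2$. It is enough to find a moment $v\ge t_0$ with
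\begin{equation}\label{goal}
v\le t_0+2p^2M+O(1),\qquad E_J(v)\le p^2(\rho-1)v+O(\eps).
\end{equation}
Indeed, $t_1\le v+E_J(v)/\eps$, and (\ref{rho}) then gives the lemma. Put
$$
r=(\rho-1)(t_0+M^2)=p^2+O(\eps M^2),\qquad\bar s=\beta\gamma(t_0+M^2)=p-\tfrac12+o(1).
$$
If $E_J(t_0)\le p^2(\rho-1)t_0$, take $v=t_0$. Otherwise
\begin{equation}\label{big}
E_J\ge p^2r-\eta\ \text{ on }[t_0,t_0+M^2],\qquad\text{with }0<\eta=O(\eps M^2).
\end{equation}
All moments below lie in $[t_0,t_0+O(M)]$.

\st{1$^0$. Stages.} Consider the maximal intervals $[u,\tau)$, $u>t_0$, on which $k_p\ge1$. If $k_{p+1}=2$ somewhere in such an interval, call the first such moment $v$ a {\it stage}. At a stage $k_j=2$ for $p+1\le j\le J$. For $1\le j\le p$ put
$$
\xi=E_p(v),\qquad s=E_{p+1}(v),\qquad X_j=P_{p+1+j}(v)-v,
$$
$$
D_j=j^2r-X_1-\dots-X_j,\qquad e_j=D_j-s=j^2r-E_{p+1+j}(v).
$$
By (\ref{big}), $e_p\le\eta$. A prime refers to the next stage. A hat or a plus refers to some later stage. We claim that
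\begin{equation}\label{step}
\begin{gathered}
s\le\xi+\bar s,\qquad X_1\le(\rho-1)v-2\xi,\qquad X_1\le\hat v-v+\hat\xi\quad(\hat v>v),\\
v'-v\le2(\rho-1)v-2\xi-2s'.
\end{gathered}
\end{equation}
The first inequality follows from (\ref{base}) at $u$, because $P_{p+1}$ rests on $[u,v)$. Since $k_p(\tau)=0$, the number $k_{p+1}$ decreases somewhere in $(v,\tau]$. Also $z$ does not increase on $[v,\tau]$. So (\ref{drop}) and (\ref{base}) give
$$
P_{p+2}(v)\le P_{p+1}(\tau)=P_p(\tau)\le\rho z(\tau),\qquad z(\tau)\le z(v)\le v-2\xi .
$$
This proves the second inequality. It also proves the third, as $P_p(\tau)\le P_p(\hat v)\le\hat v+\hat\xi$. On $[\tau,v')$ we have $k_{p+1}\le1$, so $E_{p+1}+\delta t$ does not increase. Therefore
$$
s'+\delta v'\le P_{p+1}(\tau)-\sigma z(\tau)\le(\rho-\sigma)z(\tau)\le(\rho-1)v+\delta(v-2\xi).
$$
Hence $(\rho-1)v-s'\ge\delta(v'-v+2\xi)$, and $\delta\ge1/2$ gives the last inequality. By (\ref{fast}) and (\ref{slope}), the first stage is $t_0+O(1)$. By (\ref{step}), $v'-v\le2r$ and $D_1\ge2\xi$.

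For $1\le j\le p-1$ we say that $j$ {\it falls} between stages $v<v^+$ if $k_{p+1+j}\le1$ somewhere in $(v,v^+)$. In that case all $i\le j$ fall, and (\ref{drop}) gives
\begin{equation}\label{inter}
v+X_{i+1}\le v^++X_i^+\qquad(1\le i\le j).
\end{equation}
Summing these, we get the first of the following relations. The second is (\ref{slope}).
\begin{align}
D_j^+&\le D_{j+1}-D_1+j(v^+-v-2r)&&\text{if $j$ falls},\label{F}\\
e_j^+&=e_j-(p-j-\eps)(v^+-v)&&\text{if $j$ does not fall}.\label{N}
\end{align}
By (\ref{fast}), every $j$ falls within a time $O(1)$.

\st{2$^0$. We have $D_j\ge0$ for $j\le p-1$.} This is known for $j=1$. Suppose it holds for some $j\le p-2$. Given $v$, let $\hat v\ge v$ be the first stage such that $j$ falls between $\hat v$ and the next stage $v^+$. By (\ref{F}), $\hat D_{j+1}\ge\hat D_1\ge2\hat\xi$. So we may assume $\theta=\hat v-v>0$. We have $\hat e_{j+1}\ge-\bar s$, and $j+1$ does not fall between $v$ and $\hat v$. So (\ref{N}) gives
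$$
D_{j+1}\ge e_{j+1}\ge(1-\eps)\theta-\bar s .
$$
On the other hand, (\ref{F}) for $v,v^+$ and (\ref{step}) give
$$
D_{j+1}\ge D_1-j(\theta-2\hat\xi)\ge r-\theta-\hat\xi-j(\theta-2\hat\xi)\ge r-(p-1)\theta .
$$
The first bound is positive for $\theta\ge p$, and the second for $\theta\le p$.

\st{3$^0$. Two kinds of stages.} If $j$ falls between $v$ and $v'$, then $e_j'\le D_{j+1}-D_1\le e_{j+1}+\bar s$. Otherwise $e_j'\le e_j$. By downward induction from $e_p\le\eta$, at all stages after a moment $t_0+O(1)$ we have
$$
e_j\le(p-j)\bar s+\eta\qquad(1\le j\le p).
$$
We discard the earlier stages. Call $v$ {\it full} if $p-1$ falls between $v$ and $v'$, and {\it idle} if $1$ does not fall there. Every stage is full or idle. Otherwise, for some $2\le j\le p-1$, the index $j-1$ falls and $j$ does not. Then (\ref{step}), (\ref{F}) and 2$^0$ give
$$
2s'\le2r-(v'-v)\le D_j-D_1\le(p-j+1)\bar s+\eta,
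$$
and (\ref{N}) gives $(p-j-\eps)(v'-v)\le e_j+s'\le2(p-j)\bar s+2\eta$. Together these yield $2r\le(p+1)\bar s+o(1)$, which is false.

\st{4$^0$. Idle stages disappear.} Split the stages into groups, each consisting of some idle stages (possibly none) followed by a full one. Let a group begin at $v$ and end at $\hat v=v+\theta$, and let $v^+$ begin the next group. Put $\Psi=s+D_1+\dots+D_{p-1}$, so that $0\le\Psi=O(1)$. Sum (\ref{F}) over $j$, and use (\ref{step}) and $D_p\le s+\eta$. We obtain
$$
\Psi^+\le\Psi+\eta-s^+-Q,\qquad Q=pD_1-\binom p2(\theta-2\hat\xi).
$$
If $\theta=0$, then $Q\ge0$. Let $\theta>0$ and put $w=D_1+\hat\xi$. By (\ref{step}), $w\ge r-\theta$. By (\ref{N}), $(p-1-\eps)\theta=e_1-\hat e_1\le w+\bar s$. Hence $pw\ge(p-1)r-\bar s-o(1)$, and
$$
Q\ge pw-\frac p2(w+\bar s)-o(1)\ge\frac{(p-1)r-(p+1)\bar s}2-o(1)>3 .
$$
Here we used $p\ge3$. Since $M\eta=o(1)$, only $O(1)$ of the first $O(M)$ groups have $\theta>0$ or $s^+>1/p$. So within a time $O(1)$ we find $p$ consecutive full stages, each with $s\le1/p$. At a full stage $D_j'\le D_{j+1}$. Therefore at the last of these stages all $D_j\le1/p+\eta$, and $\Psi\le1+o(1)$. As $\Psi$ remains non-negative, none of the next $O(M)$ groups has $\theta>0$.

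\st{5$^0$. The logarithm.} We now have consecutive full stages $v_i$, $0\le i\le M+2p$, with $v_i\le t_0+2p^2i+O(1)$. Write $s_i$ for $s$ at $v_i$. By (\ref{inter}), $X_j(v_i)\le X_1(v_{i+j-1})+v_{i+j-1}-v_i$. Summing over $j$ and using (\ref{step}), we get, with a constant $K$,
\begin{equation}\label{window}
E_J(v_i)\le p^2(\rho-1)v_i+s_i-\sum_{j=1}^{p-1}2(p-j)s_{i+j}+K\eps\qquad(i\le M+p).
\end{equation}
If $s_i\le\sum_j2(p-j)s_{i+j}$ for some $i\le M$, then (\ref{goal}) holds. Otherwise let $\mu$ be the least value of $s_i\zeta^{-i}$ over the first $p-1$ integers $i>M$. By (\ref{zeta}) and downward induction, $s_i\ge\mu\zeta^i$ for $0\le i\le M$. So $\mu\le s_0=O(1)$, and some $i\le M+p$ has $s_i=O(\zeta^M)=O(\eps)$. Again (\ref{window}) gives (\ref{goal}). $\Box$

\head{6. Proof of statement (A).}
We use Section 4 with $c=J$ and $k=2$. Here $C_0=\eps t+E_J$, so $0\le C_0=O(\eps t)$. Call a moment a {\it contact} if $P_J=P_{J+1}$ there. At a contact $P_{J+1}=t+O(\eps t)$. Let $z$ now denote the last contact not later than $t$. By Lemma 3 there is a contact in $[t,(R+O(\eps))z]$. By monotonicity of $P_{J+1}$ and $Y_{J+1}$,
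$$
t\le C_1(t)\le(R+O(\eps))z,\qquad q-C_1(t)\ge(\beta-O(\eps))z .
$$
So there is $\lambda=R+O(\eps)$ such that $C_1(t)\le\lambda z$, and (\ref{hyp}) holds with $b=\beta$, $a=\beta/\lambda$. We must show that $\lambda\ge\Lambda-O(\eps)$. Put $N=n-2$.

\st{1$^0$. Theorem 2 and case (i).} Exactly $m=J+l-2$ components rest at any moment. So $k_{J+l+1}\ge3$, and level $l+1$ is always high. By Lemma 2, $\omega_l\le0$. This means $\beta\le\lambda+\dots+\lambda^l$, as required.

In the other two cases $Y_d\to\infty$, so $P_d$ rests at arbitrarily large times. At such times
\begin{equation}\label{top}
k_j\ge j-m+1\qquad(j<d).
\end{equation}

\st{2$^0$. Case (ii).} Here $m=J-1$ and $d=J+N+1$. In the variable $q$, the formula $P_j^*(-q)=P_j(q)-q$ defines a simple system on a negative half-line. For it take $c=J$, $k=J-2$, so that $C_j^*(-q)=C_j(q)-jq$. Then (\ref{hyp}) holds with $a^*=1/a$, $b^*=1/b$.

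Level $j$ of the new system is low when $k_{J+j}\ge j+2$ in the old one. For $j\le N$ this holds at the times (\ref{top}). It fails when $k_{J+1}\le2$, which happens at arbitrarily large times by Lemma 2. So the new levels $1,\dots,N$ change their states infinitely often.

Suppose $\omega^*_N<0$. Then $\omega_1^*<\omega_0^*$. Let $h\le N$ be the first index with $\omega^*_h<0$. When the new level $h$ is low, Lemma 1 (b), (c) with $\omega=0$ give
$$
-q-C^*_{h+1}(-q)\ge\lambda^{-h}\omega^*_h\,C_1^*(-q)>0,
$$
because $C_1^*<0$. But $S_d=nq$ shows that the left side equals $-\sum_{i>h+1}Y_{J+i}(q)\le0$. Hence $\omega_N^*\ge0$, that is, $\lambda\ge\beta(1+\lambda^{-1}+\dots+\lambda^{1-N})$.

\st{3$^0$. Case (iii).} Here $m=J$ and $d\ge J+4$. Both $\lambda$ and $a$ are $\Lambda+o(1)$, where $\Lambda^2=\beta_0\ge11/2$. Lemmas 1 and 2 apply for $h=1,2$. From $S_d=nq$ and Lemma 1 (a), (c) with $h=1$, we have at all times
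$$
\sum_{i\ge3}Y_{J+i}=C_2\le(1+\lambda)C_1 .
$$
By (\ref{top}) there is a large moment $t'$ with $k_{J+3}\ge4$. Level $2$ is high at $t'$. Let $t_1<t'<t_2$ be the nearest moments when it becomes low. Put $x_1=C_1(t_1)$, $x_2=P_{J+2}(t_1)$, $y=Y_{J+3}(t_1)$. By Lemma 1 (b),
$$
x_1+x_2\ge y\ge ax_1 .
$$
The number $k_{J+3}$ decreases in $(t',t_2]$, so $Y_{J+4}(t_2)\ge y$ by (\ref{drop}). Hence $(1+\lambda)C_1(t_2)\ge aC_1(t_2)+y$. If $z$ is the last contact not later than $t_2$, we get $ax_1\le(1+\lambda-a)\lambda z$. So it is enough to prove
\begin{equation}\label{zx}
z\le(1+O(\eps))x_1,
\end{equation}
since then $a\le\lambda+O(\eps)$, that is, $\beta\le\lambda^2+O(\eps)$.

Let $u$ be the first moment after $t_1$ when level $1$ is high. Then $u\le C_1(u)\le x_1$, and $q-C_1\le\beta x_1$ at $u$. So (\ref{zx}) holds if $z\le u$. It also holds if level $1$ is high on $[u,z)$, because then $q-C_1$ does not increase there. In the remaining case (\ref{drop}) gives $x_2\le P_{J+1}(z)=(1+O(\eps))z$. Level $2$ is high on $[u,z)$. Comparing the values of $q-C_2$ at $z$ and at $u$, we get
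$$
(\beta-\lambda-O(\eps))z\le\beta x_1-x_2 .
$$
As $x_2\ge(a-1)x_1$, this implies $(\beta-\lambda+1)(a-1)\le\beta+O(\eps)$, that is, $\Lambda(\Lambda-1)(\Lambda-2)\le1+o(1)$. But this product exceeds $1.08$ when $\Lambda^2\ge11/2$. So the remaining case does not occur, and (A) is proved.

\head{7. Proof of statement (B).}
A {\it block} from $(z,x)$ to $(z',x')$ is a system on $z\le t\le z'$ with non-negative heights, with initial values $(z,\dots,z,x)$ and final values $(z',\dots,z',x')$. We first show how to make a larger block from a chain of smaller ones.

Let $z_i$ and $x_i$ $(i\in\mathbb Z)$ increase strictly from $0$ to $\infty$, and let $0\le s_i\le x_i-z_i$. Let $B_i$ be a block of size $c+1$ and weight $k$ from $(z_i,x_i)$ to $(z_{i+1},z_{i+1}+s_{i+1})$. For $j\in\{p-1,p\}$ let $U_{i,j}$ be the union, on $[z_i,z_{i+1}]$, of $B_i$, of a moving component which starts at $z_i+s_i$, and of the constants $x_{i+1},\dots,x_{i+j-1}$. The sum of its heights at $z_i$ is
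$$
E_{i,j}=s_i+\sum_{h=0}^{j-1}(x_{i+h}-z_i).
$$
Put $\Delta=c+p+1-(k+1)(1+\beta)$ and suppose $0<\Delta<1$.

\st{Lemma 4.}{\it Suppose that every $U_{i,j}$ is admissible and that its added moving component ends above $x_{i+p-1}$. Let $0<t_0<z_0<T$ satisfy
$$
(1-\Delta)(z_i-t_0)\le E_{i,p-1}\quad(i\le0),\qquad \Delta(T-z_i)\le E_{i,p}\quad(i\ge0),
$$
with equality in the first condition for $i=0$. Then there is an admissible block of size $c+p+1$ and weight $k+1$ from $(t_0,\,t_0+\Delta(T-t_0))$ to $(T,T)$.}

\st{Proof.} The sum of heights has slope $1-\Delta$ in $U_{i,p-1}$ and $-\Delta$ in $U_{i,p}$. Truncation to a non-negative sum of heights preserves admissibility.

At $z_i$ the systems $U_{i-1,j}$ and $U_{i,j}$ agree except in the top component. So they agree after truncation to the same sum. The gluing condition also holds. For $h\le c$ the non-negative function $E_h$ vanishes at $z_i$, so its slope does not decrease. For $c<h\le c+j$ with $P_h<P_{h+1}$, the $q$-slope of $S_h$ is at most $k$ before $z_i$, because the added moving component is on top. After $z_i$ it is at least $k$, because $S_h$ includes the new moving component and the $c$ lowest components of $B_i$.

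On $[t_0,z_0]$ truncate the $U_{i,p-1}$, $i<0$, to the sum of heights $(1-\Delta)(t-t_0)$. Glue them and add the constant component $x_{p-1}$. The result has the same values at $z_0$ as $U_{0,p}$. It can be glued to $U_{0,p}$, since $S_{c+p}$ has slope $k+1$ on both sides. Now truncate this system and all the $U_{i,p}$, $i>0$, to the sum of heights $\Delta(T-t)$, for $t\le T$, and glue. $\Box$

\st{Lemma 5.}{\it Let $0\le s\le\gamma z/2$ and $\delta(z'-z)=(\rho-1)z-s$. There is an admissible block of size $p+1$ and weight $1$ from $(z,\rho z)$ to $(z',z'+s)$.}

\st{Proof.} Apply Lemma 4 with $c=k=0$, $z_i=g^iz_0$, $x_i=z_{i+1}$, $s_i=0$, and with $B_i$ the constant $x_i$. This chain is the regular graph of \cite{SS}. The moving component has $Y=\beta z_i=\alpha x_i$, so $U_{i,j}$ is admissible. It ends above $x_{i+p-1}$, since $1+(1+\beta)\gamma>g^p$. We have $\Delta=\delta$. Define $t_0$ and $T$ by equality at $i=0$ in both conditions. The other conditions hold because $E_{i,j}/z_i$ is $O(\gamma)$ and does not depend on $i$. We find $x_{p-1}=\rho t_0$ from (\ref{rho}). So we get a block from $(t_0,\rho t_0)$ to $(T,T)$. By dilation we may assume $t_0=z$ and $\gamma z=1$.

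It remains to change the end of the block. When the moving component of $U_{i,p}$, $i\ge0$, meets $x_i$, all heights in $U_{i,p}$ exceed $2/3$. At the first such meeting $\delta(T-t)>2$, and between meetings this quantity decreases by $1/2+o(1)$. So at some meeting it lies in $[1,2]$. There all $p+1\ge4$ truncated components coincide, at a height at most $1/2$. From this moment keep them equal until their height is $s/(1+\beta)$, which is less than $1/(p+1)$. Then let the top component move and the others rest, until the heights are $(0,\dots,0,s)$. The system is admissible, because the permitted height of $P_1$ is $\alpha\gamma t/(1+\alpha)>1/2$. By (\ref{slope}) it ends at $z'$. $\Box$

\st{Lemma 6.}{\it There is a constant $C'$ with the following property. Let $\lambda=\Lambda+o(1)$, $\lambda\le R-C'\eps$, and put $\kappa=1+\eps(\lambda-1)$. Then for each $z>0$ there is an admissible block of size $J$ and weight $2$ from $(z,\kappa z)$ to $(\lambda z,\lambda z)$. At some moment its components are all distinct.}

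\st{Proof.} Let $K,K'$ be large integer constants, chosen in this order, and $M'=\lfloor M\rfloor-K'$. Put $s_i=0$ for $i<0$ and for $i\ge M'$, and define downwards
$$
s_i=\sum_{j=1}^{p-1}2(p-j)s_{i+j}+K\eps(M'-i)\qquad(0\le i<M').
$$
By (\ref{zeta}) and induction, $s_i\zeta^{M'-i}\le K\eps\sum_{\nu=1}^{M'-i}\nu\zeta^\nu$. So $s_i\le c_0\zeta^i$ for $i\ge0$, where the constant $c_0$ can be made as small as we wish by the choice of $K'$. Put
$$
z_0=1/\gamma,\qquad\delta(z_{i+1}-z_i)=(\rho-1)z_i-s_{i+1},\qquad x_i=\rho z_i ,
$$
and take the blocks $B_i$ from Lemma 5. We apply Lemma 4 with $c=p$, $k=1$, $\Delta=\eps$.

In units of $\gamma z_i$, and up to errors $O(c_0)+o(1)$, we have $z_{i+1}-z_i=2p^2$ and $E_{i,j}=j^2p^2$. In the same sense the moving component ends at distance $(2p+1)p^2$ from $z_i$, while $x_{i+p-1}-z_i=(2p-1)p^2$. So it ends above $x_{i+p-1}$. Define $t_0$ by equality at $i=0$. The condition for $i<0$ is trivial if $z_i\le t_0$. For the $O(1)$ other negative $i$ it follows from the same estimates.

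For $i\ge0$, the computation which gave (\ref{window}) now gives
$$
E_{i,p}=p^2(\rho-1)z_i+s_i-\sum_{j=1}^{p-1}2(p-j)s_{i+j}+O(\eps\gamma z_i),
$$
with an implied constant independent of $K$. Hence, with some $\mu=\eps+p^4\gamma+O(\eps^2)$,
$$
E_{i,p}+\eps z_i\ge\mu z_i+K\eps\max(M'-i,0)\ge\mu z_{M'} .
$$
The last step holds for large $K$, since $z_{M'}-z_i\le3p^2(M'-i)$ for $0\le i\le M'$. Also $z_{M'}=z_0+2p^2M+O(1)$. So every $T>z_0$ up to $\mu z_{M'}/\eps=(R+O(\eps))z_0$ is allowed. Take $T=\lambda t_0$ and dilate.

The components of $B_0$ are distinct, and at most $x_0$, near the moment called $z_0$ in the proof of Lemma 5. Near that moment we can make all components of $U_{0,p}$ distinct, with the top one at a distance $\gg1$ from the others. The truncation lowers it only by $E_{0,p}-\eps(T-z_0)=o(1)$. $\Box$

\medskip
We now build a system on a half-line. Let $z$ run through the values $\lambda^i$, $i\ge0$. On $[z,\lambda z]$ take the union of the block of Lemma 6 with $l+N$ {\it outer} components, described below. In each case $\lambda=\Lambda+O(\eps)$, so Lemma 6 applies if the constant $C$ in (B) is large.

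\st{1$^0$. Cases (i) and (ii).} Here $N=1$ or $l=1$. Choose $\lambda$ so that $\kappa\lambda^l=1+\beta-\beta\lambda^{-N}$. After division by $\lambda-1$ this reads
$$
\eps\lambda^l+1+\lambda+\dots+\lambda^{l-1}=\beta(\lambda^{-1}+\dots+\lambda^{-N}),
$$
so there is a root $\lambda=\Lambda+O(\eps)$. The outer components are
$$
\kappa\lambda^jz\quad(1\le j\le l),\qquad q-\beta\lambda^{-j}z\quad(0\le j<N).
$$
At the moment $\lambda z$ the highest of them equals $\kappa\lambda^{l+1}z$. So consecutive pieces agree. At this moment $E_j=0$ for $j\le J$. For $j>J$ the slope of $S_j$ gains $1$ from the new moving component and loses at most $1$. So the pieces can be glued.

\st{2$^0$. Case (iii).} Take $\lambda=\sqrt{\beta_0}>2$ and put $w=\kappa\lambda^2+(\eps+\kappa)\lambda-\beta$. Then $w\lambda>\beta$. At the moment $z$ there are $N$ moving outer components. One is $q-\beta z$. The other $N-1$, called old, have distinct values of $Y$ in $(0,\beta z)$, with sum $W\le wz$. For $z=1$ these values are arbitrary. Two outer components rest, at $\kappa\lambda z$ and at
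$$
x=\beta z+W-(\eps+\kappa)\lambda z .
$$
This formula is equivalent to $S_d=nq$, because the sum of the block is $2q+\eps\lambda z$. We have $x\le\kappa\lambda^2z$ and $x-\kappa\lambda z\gg z$. At the moment
$$
q^*=(1+\beta)\lambda z-(\kappa\lambda^2z-x)
$$
all moving outer components are above $x$, since $q^*-\beta z-x=(\lambda(\lambda-1)^2+o(1))z$. In particular $q^*>(1+\beta)z$. At $q^*$ stop one of them and let the component at $x$ move. It reaches $\kappa\lambda^2z$ at $t=\lambda z$, and stops there.

If $W+\beta z\le w\lambda z$, the component we stop at $q^*$ is the one with the least $Y$. Otherwise it is $q-\beta z$, and $W$ does not change. Either way we reach a configuration of the same form with $\lambda z$ in place of $z$. No $S_j$ has a concave corner at $q^*$, and the pieces are glued as in 1$^0$. The first alternative occurs infinitely often because $w\lambda>\beta$. So the values of $Y$ of the old components tend to infinity.

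\medskip
In both cases we have an admissible system of size $d$ and weight $n$, with $P_1=t$ at all moments $\lambda^i$. By Theorem 4 and (\ref{exp}) it corresponds to a matrix with $\beta(\Theta)=\beta$ and $\alpha(\Theta)\ge\alpha$. For Theorem 2, take the matrix from case (i) and add $n-3$ zero rows. This completes the proof of Theorem 2.

Our systems have the following property, for fixed $\eps$:
\begin{equation}\label{star}
\min(P_{j+1}-P_j,\ |S_j-kq|)\ \text{ is unbounded, for all }1\le j<d,\ k\in\mathbb Z .
\end{equation}
For $j<J$ this follows from the last assertion of Lemma 6, because $S_j/q=2j/J+O(\eps)$ and $J$ is odd. Let $j\ge J$. Just before $\lambda z$ in 1$^0$, or just before $q^*$ in 2$^0$, there is an interval of length $\gg z$ on which the block lies below the resting outer components, and these lie below the moving ones. There $P_{j+1}-P_j\to\infty$ as $z\to\infty$, and $S_j$ is affine with a constant term that tends to infinity. This gives (\ref{star}). So the next lemma completes the proof of Theorem 3.

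\head{8. Algebraically independent entries.}

\st{Lemma 7.}{\it If a system of size $d$ and weight $n$ on a half-line $q\ge q_0$ satisfies {\rm(\ref{star})}, then the matrix in Theorem 4 can be chosen with algebraically independent entries.}

\st{Proof.} Let $\cal M$ be the set of matrices for which all $L_j-P_j$ are bounded. It is non-empty, and it is complete in the metric
$$
|\Theta-\Theta'|+\sup_{j,\ q\ge0}|L_j(q,\Theta)-L_j(q,\Theta')| .
$$
Identify $\Theta$ with the point $\{\Theta{\bf x}+{\bf y}=0\}$ of the Grassmannian. Suppose the lemma is false. By Baire's theorem, some non-zero polynomial vanishes on a non-empty open set $U\subset\cal M$. Shrink $U$ so that its Zariski closure $Z$ is minimal. Then $Z$ is a proper subset of the Grassmannian, and every non-empty open subset of $U$ is Zariski dense in $Z$. Let $H$ be the stabilizer of $Z$ in ${\rm SL}_d(\mathbb R)$. It is an algebraic group. We show that $H={\rm SL}_d(\mathbb R)$, which is a contradiction.

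Let $u\in{\rm SL}_d(\mathbb Z)$, $\Theta\in\cal M$ and $q_1\ge0$. Suppose that $A_{q_1,\Theta}\,u\,A_{q_1,\Theta}^{-1}$ is within a small distance $\eta$ of the identity. Write it as $BA_{0,\Xi}$, where $B$ preserves $\mathbb R^m\times\{0\}$, $B=1+O(\eta)$ and $\Xi=O(\eta)$. Put $\Theta'=\Theta+e^{-q_1}\Xi$. Then
$$
A_{q_1,\Theta'}=A_{0,\Xi}\,A_{q_1,\Theta}=B^{-1}A_{q_1,\Theta}\,u .
$$
In particular $\Theta'=u^{-1}\Theta$ in the Grassmannian. Conjugation by $A_{q-q_1,0}$ keeps $A_{0,\Xi}$ within $O(\eta)$ of the identity for $q\le q_1$. It does the same to $B^{-1}$ for $q\ge q_1$. So $\Theta'\in\cal M$, and its distance to $\Theta$ is $O(\eta)$.

Fix $\Theta_0\in U$. If $\eta$ is small enough and the above condition holds for $\Theta_0$, then $u^{\pm1}$ map a neighbourhood of $\Theta_0$ into $U$. Hence $u\in H$.

Suppose that $L_{j+1}(q)-L_j(q)$, for $\Theta_0$, exceeds a large constant. Let $V=V_j(q)$ be spanned by the integer vectors ${\bf z}$ which realize the first $j$ minima. Let $\phi$ run over the integer linear forms which realize the first $d-j$ minima of the dual lattice. By Mahler's duality, the norm of $A_{q,\Theta_0}({\bf z}\otimes\phi)A_{q,\Theta_0}^{-1}$ is $O(e^{L_j-L_{j+1}})$. So the integers $\phi({\bf z})$ vanish, and all the maps $1+{\bf z}\otimes\phi$ lie in $H$. Since $H$ is algebraic, it contains the group $N_V=1+{\rm Hom}(\mathbb R^d/V,V)$.

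Let $V_*$ be the intersection of all hyperplanes $V$ with $N_V\subset H$. Such hyperplanes exist by (\ref{star}), and $V_*$ is $H$-invariant. Suppose $j=\dim V_*>0$. A subspace invariant under $N_V$ either contains $V$ or is contained in it. So $V_j(q)=V_*$ whenever $P_{j+1}-P_j$ is large. At such $q$, by Minkowski's second theorem, $S_j$ differs by $O(1)$ from the logarithm of the covolume of $A_{q,\Theta_0}(V_*\cap\mathbb Z^d)$. This logarithm is $kq+O(1)$ for a fixed integer $k$, contrary to (\ref{star}). So $V_*=0$. Then $H$ contains $N_V$ for $d$ independent hyperplanes $V$. In a suitable basis these groups contain all elementary matrices, and $H={\rm SL}_d(\mathbb R)$. $\Box$

\end{document}
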